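\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\w}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal subspaces with extra invariance by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given finitely many functions in $L^2(\R^d)$ and a closed subgroup $M\supset\Z^d$, Cabrelli and Mosquera constructed a nearest $M$-invariant subspace among those generated by the integer translates of at most $\ell$ functions. They also computed the error and found a Parseval frame for this subspace. We give a short, self-contained proof of their theorem: the error is averaged over $M/\Z^d$, and the average is bounded by two applications of Bessel's inequality. The proof needs neither the theory of range functions, nor the characterization of extra invariance, nor the solution of the unconstrained problem.

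The argument applies to every closed subgroup $M\supset\Z^d$, discrete or not, and so it also covers Paley-Wiener spaces.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite set $\F=\{f_1,\dots,f_m\}$ in a Hilbert space is to be modelled by a closed subspace $V$ from a prescribed class. Writing $P_V$ for the orthogonal projection, one looks for a member of the class that minimizes
\[
\E(\F,V)=\sum_{j=1}^m\|f_j-P_Vf_j\|^2 .
\]
For signals in $L^2(\R^d)$ a standard class consists of the shift invariant spaces (SIS) of length at most $\ell$, that is, the spaces
\[
S(\psi_1,\dots,\psi_\ell)=\overline{\operatorname{span}}\,\{T_k\psi_a: k\in\Z^d,\ 1\le a\le\ell\},
\qquad T_xf=f(\cdot-x).
\]
When the position of the signals is uncertain, one also asks for \emph{extra invariance}: $T_xV=V$ for all $x$ in a closed subgroup $M\supset\Z^d$. Cabrelli and Mosquera \cite[Theorem 3.1]{CM16} solved the problem under this constraint, with explicit Parseval frame generators and an exact formula for the error.

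The purpose of this note is to prove their theorem by elementary means. For an arbitrary SIS $V$ of length at most $\ell$, with or without extra invariance, we compute the mean error over the translates of the data:
\begin{equation}\label{idea}
\int_{M/\Z^d}\E(T_x\F,V)\,dx=\int_{[-1/2,1/2)^d}\ \sum_{s\ge1}\la_s(1-p_s)\,d\w .
\end{equation}
The eigenvalues $\la_1(\w)\ge\la_2(\w)\ge\cdots$ depend only on $\F$ and $M$. The space $V$ enters only through the weights $p_s(\w)$, and Bessel's inequality gives $0\le p_s\le1$ and $\sum_sp_s\le\ell$. The best one can do is therefore to put all the weight on the first $\ell$ eigenvalues. If $V$ is $M$-invariant, the left side of \eqref{idea} is simply $\E(\F,V)$, so the structure of $M$-invariant spaces never has to be determined.

Besides Plancherel's theorem and basic facts about orthogonal expansions, we use only the orthogonality of characters and the diagonalization of finite Hermitian matrices. All the auxiliary lemmas are proved here, including the one on measurability. One assertion of the original statement needs a correction: the eigenvalues are integrable, but need not be square integrable (Remark \ref{rem-L1}).

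\subsection{Previous Work}
Without extra invariance, the problem was solved by Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM07}, who combined the Eckart-Young theorem with the theory of range functions \cite{Hel64,BDR94,Bow00}. Extra invariance was first imposed in \cite{AKTW12}, in one variable and for a single generator with orthogonal translates.

The proof in \cite{CM16} applies the theorem of \cite{ACHM07} to frequency cut-offs of the data. It uses the characterization of extra invariance from \cite{ACHKM10,ACP11} in both directions, and also the measurable diagonalization lemma of \cite{RS95}, followed by a measurable reordering of the eigenvalues. A second route, indicated in \cite{CM16}, optimizes in each fiber over the ways of distributing the dimension $\ell$ among the cut-offs. Cabrelli, Mosquera and Paternostro developed the theory for multiplicatively invariant spaces \cite{CMP17} and transferred it to group actions \cite{CMP20}, again by means of range functions, the characterization of extra invariance and the Eckart-Young theorem. The arguments in \cite{CM16,CMP17} are written for finitely many cut-offs, which in $\R^d$ means that $M$ is discrete. Here that restriction is not needed.

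The construction of the optimal space below is that of \cite{CM16}; our contribution is the proof, whose ingredients have the following sources. Blu and Unser \cite{BU99} averaged the approximation error of a fixed space over all real shifts of the signal, and Lemma \ref{lem-average} is a version of that idea for a subgroup. The Gramian of an orbit of the data is used for finite point groups in \cite{BCHM20}. Lemma \ref{lem-sis} is standard \cite{BDR94,Bow00}. Measurable eigenvectors are classical \cite{Azo74,RS95}, and we obtain them by the power method with deflation, as in \cite{Hot33}. The estimate \eqref{fan} is the usual argument for Ky Fan's maximum principle \cite{Fan49}.

\subsection{Organization of the paper}
Section \ref{sec-prelim} contains the notation and three short lemmas. The theorem is stated and proved in Section \ref{sec-main}. Section \ref{sec-PW} is an application to Paley-Wiener spaces.

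\section{Preliminaries}\label{sec-prelim}

\subsection{Shift Invariant Spaces}
Let $\U$ be a measurable set of representatives of $\R^d/\Z^d$, for instance $[-1/2,1/2)^d$. Scalar and matrix functions on $\U$ are identified with their $\Z^d$-periodic extensions, and pointwise statements are meant almost everywhere. With $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$, define the \emph{fiber} and the \emph{bracket} at $\w\in\U$ by
\[
\tau f(\w)=\{\widehat f(\w+k)\}_{k\in\Z^d},\qquad
[f,g](\w)=\langle\tau f(\w),\tau g(\w)\rangle_{\ell^2(\Z^d)} .
\]
Inner products are linear in the first variable. By Plancherel's theorem, $\tau$ is a unitary map from $L^2(\R^d)$ onto $L^2(\U,\ell^2(\Z^d))$, and
\begin{equation}\label{coef}
\langle f,T_kg\rangle=\int_\U[f,g](\w)\,e^{2\pi i k\cdot\w}\,d\w,\qquad k\in\Z^d.
\end{equation}
An integrable function is determined by its Fourier coefficients, so
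\begin{equation}\label{perp}
f\perp S(\psi_1,\dots,\psi_\ell)\iff [f,\psi_a]=0\ \text{ for } a=1,\dots,\ell.
\end{equation}
In particular, two finite families whose fibers have the same span at almost every $\w$ generate the same SIS.

\begin{definition}
A family in $L^2(\R^d)$ is \emph{normalized} if, at almost every $\w$, its fibers are pairwise orthogonal and each of them has norm $0$ or $1$.
\end{definition}

\begin{lemma}\label{lem-sis}
A SIS $V$ of length at most $\ell$ has a normalized family of generators $\psi_1,\dots,\psi_\ell$. For any such family and any $f\in L^2(\R^d)$,
\[
\|P_Vf\|^2=\int_\U\sum_{a=1}^\ell|[f,\psi_a]|^2\,d\w=\sum_{a=1}^\ell\sum_{k\in\Z^d}|\langle f,T_k\psi_a\rangle|^2 .
\]
In particular, $\{T_k\psi_a\}$ is a Parseval frame for $V$.
\end{lemma}

\begin{proof}
Apply the Gram-Schmidt process to the fibers of $\ell$ generators, leaving any zero vector that appears as it is. The results are bounded and measurable in $\w$, so they are the fibers of functions $\psi_a\in L^2(\R^d)$. The spans have not changed, hence the $\psi_a$ generate $V$.

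Define $g\in L^2(\R^d)$ by $\tau g=\sum_a[f,\psi_a]\,\tau\psi_a$, the orthogonal projection of $\tau f$ onto the span of the $\tau\psi_a$. By \eqref{perp}, $f-g\in V^\perp$, and $[g,v]=0$ for each $v\in V^\perp$. Thus $g=P_Vf$, which gives the first equality. The second is Parseval's identity for the Fourier coefficients \eqref{coef}.
\end{proof}

\subsection{Measurable eigenvectors}
Let $G(\w)$ be a block diagonal matrix with finitely or countably many positive semidefinite $m\times m$ blocks, measurable entries and finite trace. List its positive eigenvalues with multiplicity as $\la_1(\w)\ge\la_2(\w)\ge\cdots$, continuing with zeros if there are only finitely many. This is possible because the eigenvalues are summable.

\begin{lemma}\label{lem-eig}
The functions $\la_s$ are measurable, and there are measurable row vectors $Y_s(\w)$, $s\ge1$, such that
\begin{enumerate}
\item[(i)] $Y_sG=\la_sY_s$, and $Y_s(\w)$ is supported in one block, which may vary with $\w$;
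\item[(ii)] the $Y_s(\w)$ with $\la_s(\w)>0$ are orthonormal, and the others are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an enumeration of the rows, and assume the assertions for the indices $t<s$. The matrix $R=G-\sum_{t<s}\la_tY_t^*Y_t$ is measurable and block diagonal. It annihilates $Y_1,\dots,Y_{s-1}$ and agrees with $G$ on their orthogonal complement. So $R\ge0$, and $\la_s=\|R\|$ is measurable.

Where $\la_s=0$, put $Y_s=0$. Elsewhere, $(R/\la_s)^n$ converges entrywise to the orthogonal projection onto the $\la_s$-eigenspace of $R$. Let $Y_s$ be the first nonzero row of this limit, divided by its norm. It is measurable, it lies in one block because the limit is block diagonal, and $Y_sR=\la_sY_s$. Since $Y_tR=0$ for $t<s$, we get $Y_s\perp Y_t$, and hence $Y_sG=\la_sY_s$.
\end{proof}

\subsection{Extra invariance}
Let $M$ be a closed subgroup of $\R^d$ containing $\Z^d$. We denote by $dx$ the Haar probability measure of the compact group $K=M/\Z^d$; for discrete $M$, integration over $K$ is a finite average. Put
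\[
M^*=\{k\in\Z^d: k\cdot x\in\Z\ \text{ for all }x\in M\},
\]
and let $\Nn\subset\Z^d$ be a set of representatives of $\Z^d/M^*$, finite or infinite. For $\si\in\Nn$, define the cut-off $f^\si$ by $\widehat{f^\si}=\chi_{\U+\si+M^*}\widehat f$. Thus $\tau f^\si(\w)$ agrees with $\tau f(\w)$ on the coset $\si+M^*$ and vanishes off it. For $x\in M$ the function $k\mapsto e^{-2\pi i x\cdot k}$ is constant on each coset, so
\begin{equation}\label{phase}
\tau(T_xf)(\w)=e^{-2\pi i x\cdot\w}\sum_{\si\in\Nn}e^{-2\pi i x\cdot\si}\,\tau f^\si(\w),\qquad x\in M.
\end{equation}

\begin{lemma}\label{lem-average}
Let $\psi_1,\dots,\psi_\ell$ be normalized generators of a SIS $V$, not necessarily $M$-invariant. For every $f\in L^2(\R^d)$,
\[
\int_K\|P_VT_xf\|^2\,dx=\int_\U\sum_{a=1}^\ell\sum_{\si\in\Nn}|[f^\si,\psi_a]|^2\,d\w .
\]
\end{lemma}

\begin{proof}
Since $P_V$ commutes with integer translations, the integrand on the left is a function on $K$. The functions $x\mapsto e^{-2\pi i x\cdot\si}$, $\si\in\Nn$, are distinct characters of $K$ by the definition of $M^*$, so they are orthonormal. By \eqref{phase}, at almost every $\w$,
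\[
\int_K|[T_xf,\psi_a]|^2\,dx
=\int_K\Big|\sum_{\si}e^{-2\pi i x\cdot\si}[f^\si,\psi_a]\Big|^2dx
=\sum_{\si}|[f^\si,\psi_a]|^2 ,
\]
where the series in the middle converges absolutely by the Cauchy-Schwarz inequality. Now sum over $a$, integrate over $\U$, and use Lemma \ref{lem-sis} and Tonelli's theorem.
\end{proof}

\section{Optimality among SIS with extra invariance}\label{sec-main}

We first describe the generators. Fix $\F=\{f_1,\dots,f_m\}\subset L^2(\R^d)$, and let $\V_M^\ell$ be the class of $M$-invariant SIS of length at most $\ell$.

Let $G(\w)$ be the Gramian of the cut-offs of the data, with entries $[f_i^\si,f_j^\rho](\w)$. Distinct cosets are disjoint, so $G$ is block diagonal, with blocks $G_\si=([f_i^\si,f_j^\si])_{i,j=1}^m$. Denote the eigenvalues of $G_\si$ by $\la_1^\si\ge\dots\ge\la_m^\si$. Since $\tr G=\sum_j[f_j,f_j]$ is integrable, Lemma \ref{lem-eig} applies to $G$. Its sequence $\la_1\ge\la_2\ge\cdots$ lists the positive $\la_j^\si$ in decreasing order, and
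\begin{equation}\label{trace}
\int_\U\sum_{s\ge1}\la_s\,d\w=\sum_{j=1}^m\|f_j\|^2 .
\end{equation}
Choose any measurable vectors $Y_s=(y^s_{\si,j})$ satisfying (i) and (ii) of that lemma. Put $\theta_s=\la_s^{-1/2}$ where $\la_s>0$ and $\theta_s=0$ elsewhere, and define
\begin{equation}\label{def-h}
h_s(\xi)=\theta_s(\xi)\sum_{\si\in\Nn}\sum_{j=1}^m y^s_{\si,j}(\xi)\,\widehat{f_j^\si}(\xi),\qquad \xi\in\R^d,\ s\ge1.
\end{equation}
At each $\xi$ only one $\si$ contributes. These are the functions of \cite{CM16}, where our $\la_s$ and $Y_s$ are written $\la^{i_s}_{j_s}$ and $Y^{(i_s,j_s)}$.

In the following statement, item (3) is a by-product of the proof. The rest is the theorem of Cabrelli and Mosquera, with $M=\R^d$ also allowed.

\begin{theorem}\label{main}
For every closed subgroup $M\supset\Z^d$ of $\R^d$, every $\F=\{f_1,\dots,f_m\}\subset L^2(\R^d)$ and every $\ell\in\N$, there is $V^*\in\V_M^\ell$ such that
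\[
\E(\F,V^*)\le\E(\F,V)\qquad\text{for all }V\in\V_M^\ell .
\]
It can be chosen so that the following hold.
\begin{enumerate}
\item[(1)] The eigenvalues $\la_j^\si$ and $\la_s$ are $\Z^d$-periodic, measurable and in $L^1(\U)$, and
\[
\E(\F,V^*)=\int_\U\sum_{s>\ell}\la_s(\w)\,d\w .
\]
\item[(2)] Each $h_s$ is in $L^2(\R^d)$. If $\widehat{\varphi_s}=h_s$, then $V^*=S(\varphi_1,\dots,\varphi_\ell)$, and $\{T_k\varphi_s:k\in\Z^d,\ 1\le s\le\ell\}$ is a Parseval frame for $V^*$.
\item[(3)] Every SIS $V$ of length at most $\ell$, whether $M$-invariant or not, satisfies
\[
\int_K\E(T_x\F,V)\,dx\ge\E(\F,V^*).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The eigenvalues are periodic by construction, measurable by Lemma \ref{lem-eig} (applied to $G$ and to each $G_\si$), and integrable by \eqref{trace}.

\smallskip
\emph{The space $V^*$.} Fix $\w$. To a row vector $Y=(y_{\si,j})$ supported in one block associate $u_Y=\sum_{\si,j}y_{\si,j}\,\tau f_j^\si(\w)$, so that
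\[
\langle u_Y,u_Z\rangle=YG(\w)Z^*.
\]
The sequences $\{h_s(\w+k)\}_k=\theta_su_{Y_s}$ are therefore pairwise orthogonal, with norm $1$ if $\la_s(\w)>0$ and norm $0$ otherwise. Hence $h_s\in L^2(\R^d)$ and $\{\varphi_s\}_{s\ge1}$ is normalized. Setting $V^*=S(\varphi_1,\dots,\varphi_\ell)$, we obtain (2) from Lemma \ref{lem-sis}.

Each fiber $\tau\varphi_s(\w)$ is supported in one coset of $M^*$. By \eqref{phase}, translation by $x\in M$ only multiplies it by a scalar of modulus one. The spans of the fibers are unchanged, so $T_xV^*=S(T_x\varphi_1,\dots,T_x\varphi_\ell)=V^*$. Thus $V^*\in\V_M^\ell$.

\smallskip
\emph{The mean error.} For fixed $\w$, complete the nonzero $Y_s$ in each block to an orthonormal basis of that block. The $Y_s$ account for all the positive eigenvalues, so every added vector $Y$ has $YG=0$, and hence $u_Y=0$. This unitary change of basis gives, for any $\psi\in L^2(\R^d)$,
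\begin{equation}\label{basis}
\sum_{\si,j}|[f_j^\si,\psi]|^2=\sum_s|\langle u_{Y_s},\tau\psi\rangle|^2=\sum_s\la_s\,|[\varphi_s,\psi]|^2 .
\end{equation}
Let $V$ be any SIS of length at most $\ell$, take normalized generators $\psi_1,\dots,\psi_\ell$, and put $p_s=\sum_{a}|[\varphi_s,\psi_a]|^2$. Since $\E(T_x\F,V)=\sum_j\big(\|f_j\|^2-\|P_VT_xf_j\|^2\big)$, Lemma \ref{lem-average} together with \eqref{trace} and \eqref{basis} yields
\begin{equation}\label{mean}
\int_K\E(T_x\F,V)\,dx=\int_\U\sum_s\la_s(1-p_s)\,d\w .
\end{equation}

\smallskip
\emph{The minimum.} Bessel's inequality for the system $\{\tau\psi_a\}$ gives $p_s\le1$. For the system $\{\tau\varphi_s\}$ it gives $\sum_sp_s\le\sum_a\|\tau\psi_a\|^2\le\ell$. As the $\la_s$ decrease,
\begin{equation}\label{fan}
\sum_s\la_sp_s\le\sum_{s\le\ell}(\la_s-\la_\ell)p_s+\la_\ell\sum_sp_s\le\sum_{s\le\ell}\la_s .
\end{equation}
For $\psi_a=\varphi_a$ we have $\la_sp_s=\la_s$ when $s\le\ell$ and $p_s=0$ when $s>\ell$. So \eqref{mean} is always at least $\int_\U\sum_{s>\ell}\la_s\,d\w$, with equality for $V=V^*$.

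Finally, if $V$ is $M$-invariant, then $P_V$ commutes with $T_x$ for $x\in M$, and the left side of \eqref{mean} equals $\E(\F,V)$. This applies in particular to $V^*$, and proves (1), (3) and the optimality of $V^*$ in $\V_M^\ell$.
\end{proof}

\begin{remark}\label{rem-L1}
The statement in \cite{CM16} places the eigenvalues in $L^2(\U)$, which fails for general data. Take $d=m=1$, $\U=[-1/2,1/2)$ and $\widehat{f_1}(\xi)=\xi^{-1/4}\chi_{(0,1/2)}(\xi)$. Then $f_1\in L^2(\R)$, but for every $M$ we have $\la_1(\w)=\w^{-1/2}$ on $(0,1/2)$. It is the square roots of the eigenvalues that always lie in $L^2(\U)$. The eigenvalues themselves do so if $\sum_j[f_j,f_j]\in L^2(\U)$, since this sum dominates them.
\end{remark}

\begin{remark}
Item (3) has an interpretation in terms of jitter. If the data are displaced by a uniformly distributed element of $M/\Z^d$, then $V^*$ minimizes the expected error among \emph{all} SIS of length at most $\ell$. For $M=\Z^d$ there is no displacement, and one recovers the theorem of \cite{ACHM07}.
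\end{remark}

\section{The case of Paley-Wiener spaces}\label{sec-PW}

For measurable $\Omega\subset\R^d$, let $PW_\Omega$ be the space of $f\in L^2(\R^d)$ such that $\widehat f$ vanishes off $\Omega$. The set $\Omega$ is an \emph{$\ell$ multi-tile} if it meets almost every coset of $\Z^d$ in exactly $\ell$ points. Approximation by these spaces has a separate proof in \cite{CM16}. Here it follows from the case $M=\R^d$ of Theorem \ref{main}.

\begin{corollary}
Let $D\subset\Z^d$ have at least $\ell$ elements, and put $C=\U+D$. For every finite $\F\subset L^2(\R^d)$, the minimum of $\E(\F,PW_\Omega)$ over the $\ell$ multi-tiles $\Omega\subset C$ is attained.
\end{corollary}

\begin{proof}
Replacing each $\widehat{f_j}$ by $\chi_C\widehat{f_j}$ changes all these errors by the same constant, so assume that $\F\subset PW_C$. Fix an enumeration of $D$. If $\Omega\subset C$ is an $\ell$ multi-tile, let $\Omega_a$ consist of the $a$-th point of $\Omega$ in each set $\w+D$. By \eqref{perp}, the functions with Fourier transforms $\chi_{\Omega_1},\dots,\chi_{\Omega_\ell}$ generate $PW_\Omega$. Hence $PW_\Omega\in\V^\ell_{\R^d}$.

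Apply Theorem \ref{main} with $M=\R^d$. Now $M^*=\{0\}$, so each fiber of $\varphi_s$ has at most one nonzero entry. The set $\bigcup_{s\le\ell}\{h_s\ne0\}\subset C$ therefore meets almost every coset of $\Z^d$ in at most $\ell$ points. Adding the first unused points of each $\w+D$, enlarge it to a measurable $\ell$ multi-tile $\Omega^*\subset C$. Then $V^*\subset PW_{\Omega^*}$, and
\[
\E(\F,PW_{\Omega^*})\le\E(\F,V^*)\le\E(\F,PW_\Omega)
\]
for every $\ell$ multi-tile $\Omega\subset C$.
\end{proof}

\begin{remark}
With $\U=[-1/2,1/2)^d$ and $D=\{k:\|k\|_\infty\le N\}$, this is the result of \cite{CM16} for multi-tiles contained in a cube. The choice $D=\Z^d$ shows that the cube can be dropped if unbounded multi-tiles are admitted.
\end{remark}

\end{document}
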